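\documentclass[preprint,12pt,a4paper]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\bk}{bk}

\begin{document}

\begin{frontmatter}

\title{Books in multipartite graphs with pairwise densities above one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A book of size $q$ is a set of $q$ triangles with a common edge. Edwards and, independently, Khad\v{z}iivanov and Nikiforov showed that every $n$-vertex graph with more than $n^2/4$ edges has a book of size at least $n/6$. Narins and Tran (JGT, 2017) conjectured that a balanced $\ell$-partite graph on $n$ vertices in which every two parts have density greater than $1/2$ has a book of size $(1/6-o(1))n$ as $\ell\to\infty$. They proved this with $3^{-18}$ in place of $1/6$. We prove their conjecture and determine the order of the error term: the optimal constant lies between $\frac16-\frac{3}{4\ell}-O(\ell^{-2})$ and $\frac16-\frac1{3\ell}$. We also show that, for large $\ell$, such a graph has either a book of size $(1/4-\varepsilon)n$ or $\Omega(\varepsilon^2n^3)$ triangles, and that the constant $1/4$ is best possible.
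\end{abstract}

\end{frontmatter}

\section{Introduction}

Graphs in this paper are finite and have no loops or multiple edges. A book of size $q$ consists of $q$ triangles with a common edge. We write $\bk(G)$ for the largest size of a book in $G$, and $t(G)$ for the number of triangles in $G$.

By Mantel's theorem, an $n$-vertex graph with more than $n^2/4$ edges has a triangle. Erd\H{o}s~\cite{Erdos} showed that it even has a book of size linear in $n$. The best constant was found by Edwards~\cite{Edwards} and by Khad\v{z}iivanov and Nikiforov~\cite{KN}. Bollob\'as and Nikiforov~\cite{BN} later gave a further proof and a stability version.

\begin{theorem}[Edwards~\cite{Edwards}; Khad\v{z}iivanov and Nikiforov~\cite{KN}]\label{thm:EKN}
Every $n$-vertex graph $G$ with more than $n^2/4$ edges satisfies $\bk(G)\ge n/6$.
\end{theorem}

We consider the corresponding question for multipartite graphs. Let $G$ be an $\ell$-partite graph with nonempty parts $V_1,\ldots,V_\ell$. Its pairwise densities are the numbers
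\[
d_{ij}=\frac{e(V_i,V_j)}{|V_i||V_j|}\qquad(i\ne j),
\]
and $G$ is balanced if all parts have the same size. Bondy, Shen, Thomass\'e, and Thomassen~\cite{BSTT} asked which pairwise densities force a triangle. They proved that the threshold is $(\sqrt5-1)/2$ for three parts, exceeds $1/2$ for four parts, and tends to $1/2$ as $\ell$ grows. Pfender~\cite{Pfender} showed that it equals $1/2$ from some point on.

\begin{theorem}[Pfender~\cite{Pfender}]\label{thm:Pfender}
If $\ell\ge13$, then every $\ell$-partite graph whose pairwise densities all exceed $1/2$ contains a triangle.
\end{theorem}

Narins and Tran~\cite{NT} extended Theorem~\ref{thm:Pfender} to other forbidden graphs. They also proposed the following multipartite form of Theorem~\ref{thm:EKN}.

\begin{conjecture}[Narins and Tran~\cite{NT}]\label{conj:NT}
For every $\varepsilon>0$ and every sufficiently large $\ell$, each balanced $\ell$-partite graph $G$ on $n$ vertices whose pairwise densities all exceed $1/2$ satisfies $\bk(G)\ge(1/6-\varepsilon)n$.
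\end{conjecture}

For $\ell\ge3$, let $\beta_\ell$ be the infimum of $\bk(G)/|V(G)|$ over all balanced $\ell$-partite graphs whose pairwise densities all exceed $1/2$. The results of~\cite{NT} give $\beta_\ell\ge3^{-18}$ for large $\ell$. Our main theorem proves Conjecture~\ref{conj:NT} and shows that $1/6-\beta_\ell$ has order exactly $1/\ell$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $\ell\ge3$,
\[
\frac16-\frac{3}{4\ell}-\frac{C}{\ell^2}\le\beta_\ell\le\frac16-\frac1{3\ell}.
\]
\end{theorem}

Thus, for large $\ell$, there is always a book whose size falls short of $n/6$ by less than the size of one part. No assumption on the size of the parts is needed.

The upper bound comes from the triangular prism. For the lower bound, the hypothesis only guarantees more than $(1-1/\ell)n^2/4$ edges, so Theorem~\ref{thm:EKN} does not apply. The counting method of~\cite{KN,BN} still works when the graph has many triangles, and the main task is to treat graphs that are close to bipartite. For these we take a maximum cut and record how unevenly it splits each part.

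Pfender's argument for general cliques~\cite{Pfender} continues by retaining only parts that lean towards the same side of the cut. This may discard half of the graph, which is too much here: a vertex with $n/6$ neighbors on each side could be adjacent to two thirds of what remains. We show that discarding $O(\sqrt\ell)$ parts already removes any total gain from the uneven splitting. Among the remaining parts, each exceptional vertex loses more edges across the cut than it gains inside its own side.

Mubayi~\cite{Mubayi} proved that an $n$-vertex graph with more than $n^2/4$ edges and no book larger than $(1/4-\varepsilon)n$ has $\Omega_\varepsilon(n^3)$ triangles. Conlon, Fox, and Sudakov~\cite{CFS} studied this trade-off further. Our second result is a multipartite version of Mubayi's theorem.

\begin{theorem}\label{thm:triangles}
Let $0<\varepsilon<1/4$ and $\ell\ge6400/\varepsilon^2$. If $G$ is a balanced $\ell$-partite graph on $n$ vertices whose pairwise densities all exceed $1/2$, then
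\[
\bk(G)>\left(\frac14-\varepsilon\right)n\qquad\text{or}\qquad t(G)>\frac{\varepsilon^2n^3}{400}.
\]
On the other hand, for every $\ell\ge3$ there are arbitrarily large such graphs with $\bk(G)<n/4$ and $t(G)=O_\ell(n^2)$.
\end{theorem}

For large $\ell$, our proofs of both lower bounds work under the weaker hypothesis that all pairwise densities are at least $1/2$ and $G$ is not bipartite.

We write $N(v)$ and $d(v)$ for the neighborhood and the degree of a vertex $v$, and $t_v$ for the number of triangles containing $v$. A cut of $G$ is a partition of $V(G)$ into two sides. An edge is internal if its ends lie on the same side. A missing pair is a non-adjacent pair of vertices on different sides.

Section~\ref{sec:upper} gives the construction for Theorem~\ref{thm:main}, and Section~\ref{sec:lower} proves the lower bound. Theorem~\ref{thm:triangles} is proved in Section~\ref{sec:triangles}.

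\section{The upper bound in Theorem~\ref{thm:main}}\label{sec:upper}

For a graph $F$, let $F\times K_\ell$ be the graph on $V(F)\times[\ell]$ in which $(x,i)$ and $(y,j)$ are adjacent exactly when $xy\in E(F)$ and $i\ne j$. It is a balanced $\ell$-partite graph with parts $V(F)\times\{i\}$.

\begin{lemma}\label{lem:product}
Let $\ell\ge3$ and $G=F\times K_\ell$. Every pairwise density of $G$ equals $2e(F)/|V(F)|^2$. Moreover,
\[
\bk(G)=(\ell-2)\bk(F)\qquad\text{and}\qquad t(G)=\ell(\ell-1)(\ell-2)\,t(F).
\]
\end{lemma}

\begin{proof}
Each edge of $F$ gives two edges between any two parts. The common neighbors of adjacent vertices $(x,i)$ and $(y,j)$ are the vertices $(z,k)$ such that $z$ is a common neighbor of $x$ and $y$ and $k\notin\{i,j\}$. A triangle of $G$ is a triangle of $F$ with three distinct indices assigned to its vertices.
\end{proof}

\begin{proposition}\label{prop:upper}
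For every $\ell\ge3$, we have $\beta_\ell\le\frac16-\frac1{3\ell}$.
\end{proposition}

\begin{proof}
We use the standard extremal example for Theorem~\ref{thm:EKN}. The triangular prism consists of two disjoint triangles joined by a perfect matching. Let $F$ be its blow-up in which the vertices of one triangle become independent sets of size $s+1$ and the other three vertices become independent sets of size $s$. Then $|V(F)|=6s+3$, $\bk(F)=s+1$, and
\[
e(F)=3(s+1)^2+3s^2+3s(s+1)=\frac{(6s+3)^2+3}{4}.
\]
By Lemma~\ref{lem:product}, the pairwise densities of $F\times K_\ell$ exceed $1/2$, and
\[
\beta_\ell\le\frac{(\ell-2)(s+1)}{\ell(6s+3)}.
\]
Letting $s\to\infty$ gives the result.
\end{proof}

Lemma~\ref{lem:product} also shows that Theorem~\ref{thm:main} contains Theorem~\ref{thm:EKN}: apply the lower bound to $F\times K_\ell$ and let $\ell\to\infty$.

\section{The lower bound in Theorem~\ref{thm:main}}\label{sec:lower}

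In this section, $\ell\ge3$ and $G$ is a balanced $\ell$-partite graph with $n$ vertices and $m$ edges whose pairwise densities are all at least $1/2$. Hence
\begin{equation}\label{eq:edges}
m\ge\frac12\binom\ell2\left(\frac n\ell\right)^2=\frac{n^2}4-\frac{n^2}{4\ell}.
\end{equation}
Given a cut $(X,Y)$, define the bias of $V_i$ by
\[
x_i=\frac{|X\cap V_i|}{|V_i|}-\frac12.
\]
The proportion of pairs in $V_i\times V_j$ that are separated by the cut is
\begin{equation}\label{eq:bias}
\left(\frac12+x_i\right)\left(\frac12-x_j\right)+\left(\frac12-x_i\right)\left(\frac12+x_j\right)=\frac12-2x_ix_j.
\end{equation}

\begin{lemma}\label{lem:nonbipartite}
If all pairwise densities exceed $1/2$, then $G$ is not bipartite.
\end{lemma}

\begin{proof}
Suppose that some cut has no internal edge. Among any three real numbers, two have a nonnegative product. Thus $x_ix_j\ge0$ for some $i\ne j$, and \eqref{eq:bias} gives $d_{ij}\le1/2$.
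\end{proof}

The next lemma selects the parts on which we shall count edges.

\begin{lemma}\label{lem:selection}
Let $x_1,\ldots,x_\ell$ be real numbers, and for $S\subseteq[\ell]$ put
\[
P(S)=\sum_{i,j\in S,\ i<j}x_ix_j.
\]
There is a set $S\subseteq[\ell]$ with $|S|\ge\ell-8\sqrt\ell$ and $P(S)\ge0$.
\end{lemma}

\begin{proof}
If $\ell\le64$, take $S=\emptyset$. Assume that $\ell>64$ and put $k=\lceil3\sqrt\ell\,\rceil$, so that $2k\le8\sqrt\ell<\ell$. Let $T$ consist of $2k$ indices with the largest values of $|x_i|$, and let
\[
R=[\ell]\setminus T,\qquad a=\min_{i\in T}|x_i|,\qquad s=\sum_{i\in R}x_i.
\]
Since $|x_i|\le a$ for $i\in R$, we have $2P(R)\ge s^2-\ell a^2$. If $|s|\ge a\sqrt\ell$, then $S=R$ has the required properties.

Suppose that $|s|<a\sqrt\ell$. After changing all signs if necessary, there is a set $K\subseteq T$ of size $k$ with $x_i\ge a$ for all $i\in K$. Let $\sigma=\sum_{i\in K}x_i$. Then $\sigma\ge ka\ge3a\sqrt\ell$ and
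\[
2P(K)=\sum_{i\in K}x_i(\sigma-x_i)\ge(k-1)a\sigma.
\]
It follows that
\begin{align*}
2P(R\cup K)&=2P(R)+2s\sigma+2P(K)\\
&\ge-\ell a^2+(k-1-2\sqrt\ell)\,a\sigma\\
&\ge\bigl(-\ell+3\sqrt\ell(\sqrt\ell-1)\bigr)a^2\ge0.
\end{align*}
Hence we may take $S=R\cup K$.
\end{proof}

We can now treat the graphs that are close to bipartite.

\begin{proposition}\label{prop:cut}
Let $0<\varepsilon<1/4$ and $\ell\ge6400/\varepsilon^2$. If $\bk(G)\le(1/4-\varepsilon)n$ and $G$ has a cut with at most $\varepsilon^2n^2/64$ internal edges, then $G$ is bipartite.
\end{proposition}

\begin{proof}
Put $\eta=\varepsilon/2$, so that $\sqrt\ell\ge40/\eta$ and $\bk(G)\le(1/4-2\eta)n$. Choose a cut $(X,Y)$ for which the number $I$ of internal edges is smallest. Then $I\le\eta^2n^2/16$. Let $M$ be the number of missing pairs, including those contained in a single part $V_i$. Since $m=|X||Y|-M+I$, inequality \eqref{eq:edges} gives
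\begin{equation}\label{eq:missing}
\left(|X|-\frac n2\right)^2+M=\frac{n^2}4-m+I\le\frac{n^2}{4\ell}+\frac{\eta^2n^2}{16}\le\frac{\eta^2n^2}{8}.
\end{equation}
In particular, each side has at least $(1/2-\eta)n$ vertices.

For a vertex $v$, let $\iota(v)$ and $\mu(v)$ be the numbers of internal edges and of missing pairs containing $v$. Let
\[
W=\{v:\mu(v)\ge\eta n\}.
\]
By \eqref{eq:missing}, $|W|\le2M/(\eta n)\le\eta n/4$. Two vertices outside $W$ on the same side have more than $(1/2-3\eta)n$ common neighbors, and this exceeds $\bk(G)$. Therefore every internal edge has an end in $W$, and it is enough to prove that $W$ is empty.

We first show that
\begin{equation}\label{eq:loss}
\mu(w)\ge\iota(w)+\frac{3\eta n}4\qquad\text{for every }w\in W.
\end{equation}
If all neighbors of $w$ on its own side lie in $W$, then $\iota(w)\le\eta n/4$ and \eqref{eq:loss} holds. Otherwise $w$ has a neighbor $u\notin W$ on its own side. Let $q$ be the number of neighbors of $w$ on the opposite side. All but at most $\mu(u)$ of them are adjacent to $u$, so
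\[
q\le\bk(G)+\mu(u)<\left(\frac14-\eta\right)n.
\]
Switching $w$ to the opposite side cannot decrease $I$, so $\iota(w)\le q$. Thus
\[
\mu(w)-\iota(w)\ge\left(\frac12-\eta\right)n-2q>\eta n,
\]
which proves \eqref{eq:loss}.

Let $x_1,\ldots,x_\ell$ be the biases of the parts with respect to $(X,Y)$. Call $S\subseteq[\ell]$ admissible if $|S|\ge\ell-9\sqrt\ell$ and $P(S)\ge0$. We claim that
\begin{equation}\label{eq:claim}
W\cap V_i=\emptyset\qquad\text{whenever $i$ belongs to an admissible set.}
\end{equation}
Let $S$ be admissible and $U=\bigcup_{i\in S}V_i$. Let $I_S$ be the number of internal edges in $U$, and let $M_S$ be the number of missing pairs in $U$ whose ends lie in different parts. Fix $w\in W\cap U$. The number of vertices that lie in $W$, outside $U$, or in the same part as $w$ is at most
\[
\frac{\eta n}4+(9\sqrt\ell+1)\frac n\ell\le\frac{\eta n}4+\frac{10n}{\sqrt\ell}\le\frac{\eta n}2.
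\]
By \eqref{eq:loss}, at least $\iota(w)+\eta n/4$ of the pairs counted by $M_S$ join $w$ to a vertex outside $W$. Different vertices $w$ give different pairs. Since every internal edge in $U$ has an end in $W\cap U$, we obtain
\[
M_S\ge I_S+\frac{\eta n}4|W\cap U|.
\]
Together with \eqref{eq:bias} and $P(S)\ge0$, this gives
\begin{align*}
0\le\left(\frac n\ell\right)^2\sum_{i,j\in S,\ i<j}\left(d_{ij}-\frac12\right)
&=-2\left(\frac n\ell\right)^2P(S)-M_S+I_S\\
&\le-\frac{\eta n}4|W\cap U|.
\end{align*}
Hence $W\cap U=\emptyset$, and \eqref{eq:claim} follows.

It remains to show that every index belongs to an admissible set. Take $S$ from Lemma~\ref{lem:selection}. By \eqref{eq:claim}, there is no internal edge between two parts indexed by $S$. For distinct $i,j\in S$, we therefore have $1/2\le d_{ij}\le1/2-2x_ix_j$, so $x_ix_j\le0$. As $P(S)\ge0$, all these products are zero. Consequently the set $S_0=\{i\in S:x_i=0\}$ has at least $|S|-1\ge\ell-9\sqrt\ell$ elements. For every $h\in[\ell]$ we have $P(S_0\cup\{h\})=0$, so $S_0\cup\{h\}$ is admissible. By \eqref{eq:claim}, $W$ is empty.
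\end{proof}

We turn to graphs that are far from bipartite. For an edge $e=uv$, let
\[
b(e)=|N(u)\cap N(v)|\qquad\text{and}\qquad c(e)=n-|N(u)\cup N(v)|.
\]
Let $k_4$ be the number of copies of $K_4$ in $G$, and let $I_v$ be the number of internal edges of the cut $(N(v),V(G)\setminus N(v))$. Put $D=nm-\sum_vd(v)^2$. Expanding the square and using \eqref{eq:edges}, we have
\begin{equation}\label{eq:variance}
D+\sum_v\left(d(v)-\frac n2\right)^2=n\left(\frac{n^2}4-m\right)\le\frac{n^3}{4\ell}.
\end{equation}

The two counts in the next lemma are known, and we include their short proofs. The first is the averaging over neighborhood cuts used by Erd\H{o}s, Faudree, Pach, and Spencer~\cite{EFPS}. The second is a form of the inequality behind Theorem~\ref{thm:EKN}; see~\cite{KN,BN}.

\begin{lemma}\label{lem:counts}
We have
\begin{gather}
\sum_vI_v=\sum_e\bigl(b(e)+c(e)\bigr)=6t(G)+D,\label{eq:cuts}\\
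\sum_e\left(\frac n6-b(e)\right)\bigl(b(e)+c(e)\bigr)+8k_4\le\frac{nD}6.\label{eq:books}
\end{gather}
\end{lemma}

\begin{proof}
An edge $e$ is internal for the cut defined by $v$ exactly when $v$ is adjacent to both of its ends or to neither. This gives the first equality in \eqref{eq:cuts}. The second follows from $\sum_eb(e)=3t(G)$ and $c(uv)-b(uv)=n-d(u)-d(v)$.

For a triangle $T$, let $n_j(T)$ be the number of vertices of $G$ with exactly $j$ neighbors in $T$. The three vertices of $T$ are counted in $n_2(T)$. Then
\[
\sum_{e\in E(T)}\bigl(b(e)+c(e)\bigr)=n_2(T)+3n_3(T)+n_1(T)+3n_0(T)\ge n+2n_3(T).
\]
Summing over all triangles and using $\sum_Tn_3(T)=4k_4$, we obtain
\[
\sum_eb(e)\bigl(b(e)+c(e)\bigr)\ge n\,t(G)+8k_4.
\]
Subtracting this from $n/6$ times the second equality in \eqref{eq:cuts} gives \eqref{eq:books}.
\end{proof}

Proposition~\ref{prop:cut} and Lemma~\ref{lem:counts} already imply Conjecture~\ref{conj:NT}. To obtain the coefficient $3/4$, we show that a non-bipartite $G$ with $\bk(G)\le n/6$ has at least $(1-O(1/\ell))n^3/108$ triangles. The value $n^3/108$ is attained by the balanced blow-up of the prism, and it is the minimum found by Conlon, Fox, and Sudakov~\cite{CFS} for such graphs with at least $n^2/4$ edges. Our graph may have fewer edges, so we give a separate argument, based on the following lemma.

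\begin{lemma}\label{lem:neighborhood}
If $H$ is a graph with $h$ edges and maximum degree at most $B$, then
\[
h(B^2-h)\le B\left(\sum_{u\in V(H)}d(u)\bigl(B-d(u)\bigr)+\frac32t(H)\right).
\]
\end{lemma}

\begin{proof}
All degrees, neighborhoods, and triangles here refer to $H$. Counting the edges that meet $N(u)$ gives $h\ge\sum_{x\in N(u)}d(x)-t_u$. Multiply by $d(u)$ and sum over $u$ to get
\[
2h^2\ge2\sum_{ux\in E(H)}d(u)d(x)-3B\,t(H).
\]
Since $(B-d(u))(B-d(x))\ge0$, we have
\[
d(u)d(x)\ge B^2-B\bigl(B-d(u)\bigr)-B\bigl(B-d(x)\bigr).
\]
Thus $\sum_{ux\in E(H)}d(u)d(x)\ge hB^2-B\sum_ud(u)(B-d(u))$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\gamma=1/9216$ and $\ell\ge4/\gamma^2$. If $G$ is not bipartite, then
\[
\bk(G)\ge\left(\frac16-\frac3{4\ell}-\frac{3}{\gamma^2\ell^2}\right)n.
\]
\end{proposition}

\begin{proof}
Put $B=n/6$. We may assume that $\bk(G)\le B$. Every term on the left-hand side of \eqref{eq:books} is then nonnegative, so $D\ge0$. By \eqref{eq:variance},
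\begin{equation}\label{eq:regular}
D\le\frac{n^3}{4\ell},\qquad\sum_v\left(d(v)-\frac n2\right)^2\le\frac{n^3}{4\ell},\qquad m\le\frac{n^2}4.
\end{equation}
Proposition~\ref{prop:cut} applies with $\varepsilon=1/12$, for which $\varepsilon^2/64=\gamma$. Since $G$ is not bipartite, it shows that $I_v>\gamma n^2$ for every vertex $v$.

Let $A$ be the set of vertices of degree at least $(1-\gamma)n/2$. By \eqref{eq:regular}, at most $n/(\gamma^2\ell)$ vertices lie outside $A$. For $v\in A$, the Cauchy--Schwarz inequality and \eqref{eq:regular} give
\[
\sum_{u\in N(v)}d(u)\ge\frac{n\,d(v)}2-\frac{n^2}{2\sqrt\ell}\ge\frac{n^2}4-\frac{\gamma n^2}2.
\]
The set $N(v)$ spans $t_v$ edges, so exactly $\sum_{u\in N(v)}d(u)-2t_v$ edges cross the cut defined by $v$. Hence
\[
\gamma n^2<I_v=m-\sum_{u\in N(v)}d(u)+2t_v\le\frac{\gamma n^2}2+2t_v.
\]
We conclude that
\begin{equation}\label{eq:sometriangles}
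t_v>\frac{\gamma n^2}4\qquad\text{for every }v\in A.
\end{equation}

Next apply Lemma~\ref{lem:neighborhood} to the graph induced by $N(v)$. This graph has $t_v$ edges, and the degree of $u$ in it is $b(uv)\le B$. Thus $t_v(B^2-t_v)\le R_v$, where
\[
R_v=B\left(\sum_{u\in N(v)}b(uv)\bigl(B-b(uv)\bigr)+\frac32t\bigl(G[N(v)]\bigr)\right)\ge0.
\]
By \eqref{eq:books} and \eqref{eq:regular},
\[
\sum_vR_v=B\left(2\sum_eb(e)\bigl(B-b(e)\bigr)+6k_4\right)\le2B\cdot\frac{nD}6\le\frac{n^5}{72\ell}.
\]
For $v\in A$, inequality \eqref{eq:sometriangles} gives $t_v\ge B^2-4R_v/(\gamma n^2)$. Summing over $A$, we obtain
\begin{equation}\label{eq:manytriangles}
3t(G)\ge\left(1-\frac1{\gamma^2\ell}\right)\frac{n^3}{36}-\frac{n^3}{18\gamma\ell}\ge\left(1-\frac2{\gamma^2\ell}\right)\frac{n^3}{36}.
\end{equation}

Finally, \eqref{eq:cuts}, \eqref{eq:books}, and $D\ge0$ imply
\[
\left(\frac n6-\bk(G)\right)6t(G)\le\frac{nD}6\le\frac{n^4}{24\ell}.
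\]
Since $2/(\gamma^2\ell)\le1/2$, it follows from \eqref{eq:manytriangles} that
\[
\frac n6-\bk(G)\le\frac{3n}{4\ell}\left(1-\frac2{\gamma^2\ell}\right)^{-1}\le\frac{3n}{4\ell}\left(1+\frac4{\gamma^2\ell}\right).\qedhere
\]
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}. For $\ell\ge4/\gamma^2$, Lemma~\ref{lem:nonbipartite} and Proposition~\ref{prop:lower} give the lower bound with $C=3/\gamma^2$. As $\beta_\ell\ge0$, the finitely many smaller values of $\ell$ are covered by increasing $C$.
\end{proof}

\section{Proof of Theorem~\ref{thm:triangles}}\label{sec:triangles}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:triangles}]
Suppose that $\bk(G)\le(1/4-\varepsilon)n$. By Lemma~\ref{lem:nonbipartite}, $G$ is not bipartite, so Proposition~\ref{prop:cut} gives $I_v>\varepsilon^2n^2/64$ for every vertex $v$. By \eqref{eq:variance} and \eqref{eq:cuts},
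\[
6t(G)=\sum_vI_v-D>\frac{\varepsilon^2n^3}{64}-\frac{n^3}{4\ell}\ge\frac{399}{25600}\,\varepsilon^2n^3.
\]
Hence $t(G)>\varepsilon^2n^3/400$.

For the second assertion, let $s\ge\ell\ge3$. Form $F$ from $K_{2s,2s}$ by adding one vertex with $s+1$ neighbors in each of the two classes. Then
\[
|V(F)|=4s+1,\qquad e(F)=4s^2+2s+2>\frac{(4s+1)^2}4,
\]
while $\bk(F)=s+1$ and $t(F)=(s+1)^2$. The graph $G=F\times K_\ell$ has $n=\ell(4s+1)$ vertices. By Lemma~\ref{lem:product}, its pairwise densities exceed $1/2$, and
\[
\bk(G)=(\ell-2)(s+1)<\ell s<\frac n4,\qquad t(G)\le\ell^3(s+1)^2\le\ell n^2.\qedhere
\]
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} has a version for parts of unequal sizes. Let $L$ be a common multiple of the part sizes, and replace each vertex of $V_i$ by $L/|V_i|$ pairwise non-adjacent copies. The resulting graph is balanced and has the same pairwise densities. Consequently, for large $\ell$, every $\ell$-partite graph with pairwise densities above $1/2$ has an edge $uv$ such that
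\[
\sum_{i=1}^{\ell}\frac{|N(u)\cap N(v)\cap V_i|}{|V_i|}>\frac\ell6-1.
\]

We have not determined the coefficient of $1/\ell$ in $\beta_\ell$. Our bounds place $\ell(1/6-\beta_\ell)$ between $1/3$ and $3/4+o(1)$. A sharper argument will have to handle more than the prism: the graph $K_3\times K_4$ has $12$ vertices, $36$ edges, and largest book of size $2$, so it meets both parameters of Theorem~\ref{thm:EKN} with equality as well. It would be interesting to know whether $\beta_\ell=\frac16-\frac1{3\ell}$ for all large $\ell$.

\end{document}
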